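\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}

\title{Hypercube decompositions at an interior point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blundell, Buesing, Davies, Veli\v{c}kovi\'c and Williamson conjectured that every hypercube decomposition of a Bruhat interval of the symmetric group computes its Kazhdan--Lusztig polynomial. We prove this for the decompositions obtained by fixing the value at an arbitrary position, provided that one rank number next to that position is constant on the interval. This class contains the standard decompositions. It also contains decompositions for which the identity of $R$-polynomials behind the earlier results is false. The proof constructs a torus action on a Kazhdan--Lusztig variety which need not preserve the Schubert cells. The full conjecture remains open.
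\end{abstract}

\section{Introduction}

A long-standing aim in the combinatorics of Coxeter groups is to compute the Kazhdan--Lusztig polynomial $P_{u,v}$ from the poset $[u,v]$. The usual strategy is to take a structure defined by the group, isolate its order-theoretic properties, and show that every structure with those properties gives the right answer. Special matchings, which imitate multiplication by a generator, achieve this for lower intervals \cite{BCM}. They were classified for lower intervals in \cite{CM1}, and for all intervals of the symmetric group in \cite{CM2}. The Combinatorial Invariance Conjecture itself has recently been proved in \cite{OAI}, by comparing moment graph sheaves.

Many intervals have no special matching. In contrast, every nontrivial interval of the symmetric group has a proper \emph{hypercube decomposition}. This notion, introduced in \cite{BBDVW}, imitates the subset of permutations having the value $1$ in a given position. The authors of \cite{BBDVW} proved a recursion for $P_{u,v}$ in terms of this \emph{standard} decomposition. They conjectured that it holds for every hypercube decomposition (Conjecture \ref{conj} below). This is not a formal consequence of combinatorial invariance. Barkley and Gaetz \cite{BG2} proved it for lower intervals, and for other decompositions satisfying additional hypotheses, among them a condition on lengths called the \emph{numerical criterion}. Related results are in \cite{BG1} and \cite{GW}.

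In the cases treated in \cite{BG2}, the recursion follows term by term from an identity of $R$-polynomials. Without the numerical criterion that identity can fail (Example \ref{small}). The recursion then depends on cancellations between Kazhdan--Lusztig polynomials of different elements. To our knowledge, this situation has so far been checked only by computer. Our main result treats a natural class in which it occurs. Let $d_w(i,j)=|\{k\le i: w(k)>j\}|$.

\begin{thm}\label{main}
Let $u\le v$ in $S_n$, let $1\le p\le n$ and $c=u(p)$. Assume that
\[
d_u(p,c-1)=d_v(p,c-1)\qquad\text{or}\qquad d_u(p-1,c)=d_v(p-1,c).
\]
If $I=\{x\in[u,v]:x(p)=c\}$ is a hypercube decomposition of $[u,v]$, then Conjecture \ref{conj} holds for $I$.
\end{thm}

For $c=1$ the assumption is automatic, and we recover the recursion of \cite[Theorem 3.7]{BBDVW}. In that case the diagonal torus contracts the Kazhdan--Lusztig variety onto the part indexed by $I$. For general $p$ and $c$, the edges leaving $I$ come in two families with opposite weights, and the diagonal torus gives no such contraction. We show that the hypercube axioms force $v$ to have no increasing pair of points in a certain rectangle. This produces a further symmetry of the variety, which does contract it. The symmetry can move points between Schubert cells, so it also gives new equalities among Kazhdan--Lusztig polynomials (Corollary \ref{equal}). The passage from a contracting action to a recursion follows the idea of \cite{BBDVW}.

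We fall short of the full conjecture: nothing is claimed here about decompositions outside the class of Theorem \ref{main}.

\section{Notation, definitions and preliminaries}

We refer to \cite{BB} for Bruhat order and for the polynomials $P_{u,v}$ and $R_{u,v}$. We set $\ell(u,v)=\ell(v)-\ell(u)$. We write $x\to y$ if $y=x\,(k\;k')$ for some transposition and $\ell(x)<\ell(y)$; these are the \emph{edges} of the Bruhat graph.

The \emph{points} of $w\in S_n$ are the pairs $(k,w(k))$, with the position drawn horizontally. We write $(k,l)\prec(k',l')$ if $k<k'$ and $l<l'$. A \emph{cell} is a pair $(i,j)$ with $0\le i,j\le n$. We put $[a,b)=\{a,\dots,b-1\}$ and denote by $\one_\Omega$ the indicator function of a set of cells $\Omega$. The function $d_w$ determines the points of $w$, since
\begin{equation}\label{second}
d_w(k,l-1)-d_w(k-1,l-1)-d_w(k,l)+d_w(k-1,l)=
\begin{cases}1&\text{if } w(k)=l,\\0&\text{otherwise.}\end{cases}
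\end{equation}
The following facts are standard (see \cite[\S 2.1]{BB}; for (3), see \cite{Deo1}).

\begin{pro}\label{basic}
Let $x,y,v\in S_n$.
\begin{enumerate}
\item $x\le y$ if and only if $d_x\le d_y$.
\item $x\to y$ if and only if $d_y-d_x$ is the indicator function of a nonempty rectangle $[k,k')\times[l,l')$. In this case $(k,l)$ and $(k',l')$ are points of $x$, and $y=x\,(k\;k')$. The edge is a covering relation if and only if no point $D$ of $x$ satisfies $(k,l)\prec D\prec(k',l')$.
\item If $x\le v$, there are at least $\ell(x,v)$ edges $x\to y$ with $y\le v$.
\end{enumerate}
\end{pro}

The maps $w\mapsto w^{-1}$ and $w\mapsto w_0w^{-1}w_0$ preserve the Bruhat graph and the polynomials $P$ and $R$. They reflect the points, and the functions $d_w-d_u$, in the diagonal and in the antidiagonal respectively.

Let $x\in[u,v]$ and let $Y\subseteq[u,v]$ be a set of elements $y$ with $x\to y$. A \emph{hypercube spanned by $Y$} is an injective map $\vartheta$ from the subsets of $Y$ to $[u,v]$ such that $\vartheta(\emptyset)=x$, $\vartheta(\{y\})=y$, and $\vartheta(Y')\to\vartheta(Y'\cup\{y\})$ whenever $y\notin Y'$. A hypercube with $|Y|=2$ is a \emph{diamond}.

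\begin{defi}[\cite{BBDVW}]
A subinterval $I=[u,z]$ of $[u,v]$ is a \emph{hypercube decomposition} if:
\begin{enumerate}
\item every diamond of $[u,v]$ with three vertices in $I$ is contained in $I$;
\item for all $x\in I$, every antichain in $\Y_x=\{y\in[u,v]\setminus I:x\to y\}$ spans a unique hypercube.
\end{enumerate}
For $Y\subseteq\Y_x$, we let $\theta_x(Y)$ be the top of the hypercube spanned by the maximal elements of $Y$.
\end{defi}

We state \cite[Conjecture 3.8]{BBDVW} in the equivalent form obtained in \cite[\S 3.1]{BG2}.

\begin{con}\label{conj}
If $I$ is a hypercube decomposition of $[u,v]\subseteq S_n$, then
\begin{equation}\label{formula}
\sum_{x\in I}R_{u,x}(q)P_{x,v}(q)=q^{\ell(u,v)}\sum_{Y\subseteq\Y_u}(q^{-1}-1)^{|Y|}P_{\theta_u(Y),v}(q^{-1}).
\end{equation}
\end{con}

If $I\neq[u,v]$, this determines $P_{u,v}$ from the polynomials of smaller intervals. As shown in \cite{BG2}, identity \eqref{formula} is equivalent to $\sum_{y\notin I}E_yP_{y,v}=0$, where
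\[
E_y=\sum_{Y\subseteq\Y_u}q^{\ell(u,\theta_u(Y))}(q^{-1}-1)^{|Y|}R_{\theta_u(Y),y}.
\]
The method of \cite{BG2} is to prove that each $E_y$ vanishes.

\begin{exa}\label{small}
Let $u=1324$, $v=4312$ and $p=3$. Then $I=\{1324,3124,1423,4123\}$ is a hypercube decomposition covered by Theorem \ref{main}. Here $\Y_u=\{2314,1342\}$ and $\theta_u(\Y_u)=4312$. One finds
\[
E_{3412}=-(q-1)^3,\qquad E_{4312}=(q-1)^3.
\]
These terms cancel because $P_{3412,v}=P_{4312,v}$.
\end{exa}

We now recall the geometry we need. We work over the algebraic closure of a finite field $\mathbb F_q$. Rows of $n\times n$ matrices are indexed by values, and columns by positions. For an invertible matrix $g$, let $g[i,j]$ be the submatrix with rows $>j$ and columns $\le i$. There is a unique permutation $w(g)$ with $\operatorname{rank}g[i,j]=d_{w(g)}(i,j)$ for all cells (see \cite{Ful}). We denote by $\dot x$ the permutation matrix of $x$.

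Fix $u$. For points $A,B$ of $u$, let $g_{BA}$ be the entry in the row of $B$ and the column of $A$. The opposite Schubert cell of $u$ is the affine space
\[
N=\{g: g_{AA}=1,\ \text{and } g_{BA}=0 \text{ unless } A\preceq B\}.
\]
For $v\ge u$, the \emph{Kazhdan--Lusztig variety} is $X_v=\{g\in N:w(g)\le v\}$.

\begin{thm}[\cite{KL1,KL2,Deo2}]\label{geo}
We have $w(g)\ge u$ for all $g\in N$. The variety $X_v$ is irreducible of dimension $\ell=\ell(u,v)$. Its open subset $\{g:w(g)=v\}$ is nonempty and has $R_{u,v}(q)$ points over $\mathbb F_q$.

Let $\F$ be the intersection cohomology complex of $X_v$, normalized to be the constant sheaf on the smooth locus, so that $\mathbb D\F\cong\F(\ell)[2\ell]$. The stalk of $\F$ at $g$ vanishes in odd degrees and has Poincar\'e polynomial $P_{w(g),v}$. At an $\mathbb F_q$-point, the trace of Frobenius on the stalk is $P_{w(g),v}(q)$.
\end{thm}

\begin{thm}[Contraction principle, \cite{Spr,Bra}]\label{contr}
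Let the multiplicative monoid $\mathbb A^1$ act on an affine variety $X$. Let $\iota:X^0\to X$ be the inclusion of the fixed locus, and let $\pi:X\to X^0$ be the action of $0$. Then $\pi_*\mathcal G\cong\iota^*\mathcal G$ and $\pi_!\mathcal G\cong\iota^!\mathcal G$ for every $\mathbb G_m$-equivariant complex $\mathcal G$.
\end{thm}

Let $\omega$ be an integer function on the points of $u$ which weakly increases along $\prec$. Then
\begin{equation}\label{torus}
g_{BA}\longmapsto t^{\omega(B)-\omega(A)}g_{BA}
\end{equation}
is an action of $\mathbb A^1$ on $N$. For $t\ne0$ it only rescales rows and columns, so it preserves every $X_v$. If $\omega$ strictly increases, it contracts $N$ to $\dot u$.

\section{First properties of the stabilizer of a point}

Inversion exchanges the two alternatives in Theorem \ref{main}. From now on we therefore fix $u\le v$ and a point $C=(p,c)$ of $u$ such that
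\begin{equation}\label{tight}
d_u(p,c-1)=d_v(p,c-1),
\end{equation}
and we let $I=\{x\in[u,v]:x(p)=c\}$. The cells fall into four zones:
\begin{align*}
\NW&=\{i<p,\ j\ge c\},&\NE&=\{i\ge p,\ j\ge c\},\\
\SW&=\{i<p,\ j<c\},&\SE&=\{i\ge p,\ j<c\}.
\end{align*}
The reflection in the antidiagonal exchanges $\SW$ and $\NE$ and preserves our setting. This is what we mean by \emph{symmetry} below.

For $w\in[u,v]$ we have $d_w(p,c-1)=d_u(p,c-1)$, and hence
\begin{equation}\label{corner}
\begin{aligned}
(d_w-d_u)(p-1,c-1)&=1 \text{ if } w(p)<c, &&\text{and } 0 \text{ otherwise};\\
(d_w-d_u)(p,c)&=1 \text{ if } w^{-1}(c)>p, &&\text{and } 0 \text{ otherwise}.
\end{aligned}
\end{equation}
If both numbers vanish, then \eqref{second} at $(p,c)$, together with $d_w\ge d_u$, gives $w(p)=c$. So $I$ is the set where both vanish, and it is an order ideal of $[u,v]$.

Let $M$ be an invertible matrix whose row $c$ and column $p$ vanish, except for a common entry $1$. Let $\xi$ be a row vector supported in the columns $<p$, and let $\eta$ be a column vector supported in the rows $>c$. We set
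\[
\langle M,\xi,\eta\rangle=(1+\eta e_c^T)\,M\,(1+e_p\xi)=M+e_c\xi+\eta e_p^T+\eta\xi,
\]
where $e_k$ is a standard basis vector. Every $g\in N$ can be written uniquely in this way. Then $M\in N$, the vector $\xi$ is supported on the points $\prec C$, and $\eta$ is supported on the points $\succ C$.

\begin{lem}\label{ranks}
At a cell of $\NW$, $\SW$, $\NE$, $\SE$, the rank of $\langle M,\xi,\eta\rangle[i,j]$ is that of the corresponding submatrix of
\[
M+\eta\xi,\qquad M+e_c\xi,\qquad M+\eta e_p^T,\qquad M,
\]
respectively. If $g=\langle M,\xi,\eta\rangle\in N$ and $w=w(g)$, then $d_w(p,c)=d_u(p,c)$ implies $\eta=0$, and $d_w(p-1,c-1)=d_u(p-1,c-1)$ implies $\xi=0$.
\end{lem}

\begin{proof}
The left factor adds multiples of row $c$ to rows $>c$, so it does not change the rank when $j<c$. The right factor adds multiples of column $p$ to columns $<p$, so it does not change the rank when $i\ge p$. This gives the first assertion.

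The matrix $g[p,c]$ contains a unitriangular block of size $d_u(p,c)$, indexed by the points of $u$ to the north-west of $C$. Its last column is $\eta$, which vanishes in the rows of this block. So $\eta\ne0$ forces a larger rank. The argument for $\xi$ is the same.
\end{proof}

Let $x(p)=c$. The edges $x\to y$ with $y(p)\ne c$ are of two kinds.
\begin{itemize}
\item A \emph{left edge} is given by a position $a<p$ with $x(a)<c$. Its rectangle is $[a,p)\times[x(a),c)\subseteq\SW$.
\item An \emph{upper edge} is given by a value $b>c$ with $x^{-1}(b)>p$. Its rectangle is $[p,x^{-1}(b))\times[c,b)\subseteq\NE$.
\end{itemize}
We identify an edge with its upper end, and we put
\[
F(a,b)=[a,p)\times[c,b)\subseteq\NW.
\]
For a set $Y$ of left and upper edges at $x$, let $\Omega(Y)$ be the union of their rectangles. If both kinds occur in $Y$, we add to this union the rectangle $F(a,b)$, where $a$ is the smallest position and $b$ the largest value occurring.

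\begin{lem}\label{cube}
There is a permutation $x^Y$ with $d_{x^Y}=d_x+\one_{\Omega(Y)}$, and it depends only on the maximal elements of $Y$. If the nonzero entries of $\xi$ and $\eta$ are those indexed by $Y$, then $w(\langle\dot x,\xi,\eta\rangle)=x^Y$. If $Y$ is an antichain, then $x^{Y\setminus\{y\}}\to x^Y$ for all $y\in Y$.
\end{lem}

\begin{proof}
By Lemma \ref{ranks}, the rank function of $\langle\dot x,\xi,\eta\rangle$ is $d_x+\one_{\Omega(Y)}$. Two edges at $x$ are comparable if and only if their rectangles are nested. This proves the first two assertions.

Let $Y$ be an antichain whose left edges have positions $a_1<\dots<a_r$, so that $x(a_1)>\dots>x(a_r)$. Put $a_{r+1}=p$. Removing the $m$-th left edge deletes from $\Omega(Y)$ the rectangle $[a_m,a_{m+1})\times[x(a_m),h)$. Here $h=x(a_{m-1})$ if $m>1$. If $m=1$, then $h$ is the largest value of an upper edge of $Y$, or $h=c$ if there is none. Upper edges are symmetric, and Proposition \ref{basic}(2) applies.
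\end{proof}

A \emph{configuration} is a triple $(x,a,b)$, where $x\in I$, the position $a$ gives a left edge in $\Y_x$, and the value $b$ gives an upper edge in $\Y_x$. The next result characterizes the hypercube decompositions in our class.

\begin{pro}\label{char}
The set $I$ is a hypercube decomposition if and only if it has a maximum and
\begin{equation}\label{H}
d_x<d_v \text{ on } F(a,b),\quad\text{for every configuration }(x,a,b).
\end{equation}
In this case $\theta_x(Y)=x^Y$ for all $x\in I$ and $Y\subseteq\Y_x$.
\end{pro}

\begin{proof}
Two distinct edges in $\Y_x$ both move the position $p$. So the top of a diamond which they span is $x$ times a $3$-cycle on the three positions involved. For a configuration $(x,a,b)$, each of the two $3$-cycles adds to $d_x$ the rectangles of the two edges and one more rectangle. This is either $F(a,b)$ or $[p,x^{-1}(b))\times[x(a),c)$. The second contains the cell $(p,c-1)$, so it is excluded by \eqref{tight}. Thus the two edges span a diamond in $[u,v]$ if and only if $d_x<d_v$ on $F(a,b)$, and the diamond is then unique. Since the two edges are incomparable, \eqref{H} is necessary.

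Conversely, assume that $I$ has a maximum and that \eqref{H} holds. The four transpositions of a diamond move only positions which are moved by any two consecutive ones. Hence a diamond with three vertices in $I$ lies in $I$. By \eqref{H}, we have $x^Y\le v$ for all $Y\subseteq\Y_x$. By Lemma \ref{cube}, every antichain $Y$ spans the hypercube $Y'\mapsto x^{Y'}$.

We prove uniqueness by induction on $|Y|$. Two edges of different kinds were treated above. For two incomparable edges of the same kind, the pattern of $x$ is $213$ or $132$, and the top must have pattern $321$.

Let $|Y|\ge3$, and suppose that $w\ne x^Y$ is the top of another hypercube. By induction, $w$ is adjacent to all the elements $x^{Y\setminus\{y\}}$. So $w^{-1}x^Y$ is a product of two transpositions in at least three ways. It is therefore a $3$-cycle, and three of the transpositions leading from $x^Y$ to the $x^{Y\setminus\{y\}}$ form a triangle. But $x^{-1}x^Y$ is a cycle of length $|Y|+1\ge4$, because each new edge brings in one new position. Each of these transpositions removes one element from the cycle, so it joins two consecutive elements. Three such transpositions cannot form a triangle.
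\end{proof}

\begin{lem}\label{top}
Let $I=[u,z]$ be a hypercube decomposition. Then $v=z^{\Y_z}$. Suppose that $\Y_z$ contains edges of both kinds, with smallest position $a$ and largest value $b$. Then
\[
d_v=d_z+\one_{F(a,b)}\quad\text{on }\NW,
\]
and $z$ has no point $(k,l)$ with $a<k<p$ and $c<l<b$.
\end{lem}

\begin{proof}
Every edge $z\to y\le v$ belongs to $\Y_z$. Suppose that two left edges in $\Y_z$, with positions $a'<a''$, are comparable. Then $z<z\,(a'\;a'')\le z\,(a'\;p)\le v$, and $z\,(a'\;a'')\in I$, which is impossible. Upper edges are symmetric, so $\Y_z$ is an antichain. By Lemma \ref{cube} and Proposition \ref{basic}(3),
\[
\ell(z,v)\ge\ell(z,z^{\Y_z})\ge|\Y_z|\ge\ell(z,v).
\]
Hence $v=z^{\Y_z}$, and all edges of the hypercube are covering relations. One of these edges starts at $z\,(a\;p)$ and is given by the points $(a,c)\prec(z^{-1}(b),b)$. No point lies between these two, which gives the last assertion.
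\end{proof}

\section{Stretching configurations}

In this section we show that \eqref{H}, which concerns all elements of $I$, imposes a simple restriction on $v$.

\begin{lem}\label{retract}
Let $w\in[u,v]$.
\begin{enumerate}
\item If $a=w^{-1}(c)<p$, there is $x\in I$ such that $d_x=d_w$ outside $\SW$ and $a$ gives a left edge in $\Y_x$.
\item If $b=w(p)>c$, there is $x\in I$ such that $d_x=d_w$ outside $\NE$ and $b$ gives an upper edge in $\Y_x$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to prove (1). Choose $g=\langle M,\xi,\eta\rangle\in N$ with $w(g)=w$. By \eqref{corner} and Lemma \ref{ranks}, we have $\eta=0$. Let $x=w(M)$ and $\varepsilon=d_w-d_x$.

By Lemma \ref{ranks}, $\varepsilon$ is the indicator function of the set of cells $(i,j)\in\SW$ such that the restriction of $\xi$ to the columns $\le i$ is not in the row space of $M[i,j]$. In particular $u\le x\le w$. Also $x(p)=c$, so $x\in I$. Within $\SW$, the function $\varepsilon$ weakly increases in both $i$ and $j$.

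Apply \eqref{second} at $(k,c)$, for $k<p$. It shows that $\varepsilon(k,c-1)=1$ if and only if $k\ge a$. Hence $\varepsilon(i,j)=0$ for $i<a$. Let $l$ be minimal with $\varepsilon(a,l)=1$, so that $1\le l<c$. Then \eqref{second} at $(a,l)$ gives $x(a)=l$. Finally, $\varepsilon=1$ on $[a,p)\times[l,c)$, so $x\,(a\;p)\le w\le v$.
\end{proof}

\begin{lem}\label{stretch}
Let $(x,a,b)$ be a configuration, and let $(k,l)$ be a point of $x$ with $k<p$ and $l>c$.
\begin{enumerate}
\item Suppose that $k<a$ and that $d_x>d_u$ on $K=[k,a)\times[c,l)$. Then there is a configuration $(x',k,b)$ with $d_{x'}=d_x-\one_K$ on $\NW$.
\item Suppose that $l>b$ and that $d_x>d_u$ on $K=[k,p)\times[b,l)$. Then there is a configuration $(x',a,l)$ with $d_{x'}=d_x-\one_K$ on $\NW$.
\end{enumerate}
\end{lem}

\begin{proof}
Again we prove only (1). The permutation $y=x\,(a\;p)\le v$ has the points $(k,l)$ and $(a,c)$, and $d_y=d_x$ outside $\SW$. So $w=y\,(k\;a)$ satisfies $d_w=d_y-\one_K\ge d_u$. Thus $w\in[u,v]$ and $w^{-1}(c)=k$.

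By Lemma \ref{retract}, there is $x'\in I$ such that $k$ gives a left edge in $\Y_{x'}$ and $d_{x'}=d_x-\one_K$ outside $\SW$. In particular $d_{x'}=d_x$ on $\NE$. Hence $x'$ and $x$ have the same points $\succ C$, and $b$ still gives an upper edge in $\Y_{x'}$.
\end{proof}

For the rest of this section, we assume that $I=[u,z]$ is a hypercube decomposition and that neither $\xi$ nor $\eta$ vanishes identically on $X_v$. Let $i_0$ be the smallest column in which $\xi$ is not identically zero on $X_v$. Let $j_0$ be the largest row in which $\eta$ is not identically zero on $X_v$.

\begin{pro}\label{shadow}
We have $v(p)<c$ and $v^{-1}(c)>p$. Moreover, $d_u<d_v$ on $F(i_0,j_0)$.
\end{pro}

\begin{proof}
The first assertion follows from Lemma \ref{ranks} and \eqref{corner}.

Take $g\in X_v$ with $\xi_{i_0}\ne0$. In \eqref{torus}, let $\omega$ vanish on the points $\preceq C$, and let it be positive and strictly increasing on the other points. The image $g_1\in X_v$ of $g$ at $t=0$ agrees with $g$ on the block indexed by the points $\preceq C$, and with $\dot u$ elsewhere. So $w_1=w(g_1)$ satisfies $d_{w_1}=d_u$ outside $\SW$, and $w_1^{-1}(c)=i_0$.

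Lemma \ref{retract} gives $x_1\in I$ such that $d_{x_1}=d_u$ outside $\SW$ and $i_0$ gives a left edge in $\Y_{x_1}$. In the same way we obtain $x_2\in I$ such that $d_{x_2}=d_u$ outside $\NE$ and $j_0$ gives an upper edge in $\Y_{x_2}$.

By \eqref{second}, $x_1$ is obtained from $u$ by permuting the values of the points $\prec C$. Likewise $x_2$ is obtained by permuting the values of the points $\succ C$. Let $x$ be the result of both permutations. Then $d_x$ equals $d_{x_1}$ on $\SW$, equals $d_{x_2}$ on $\NE$, and equals $d_u$ elsewhere. Hence $(x,i_0,j_0)$ is a configuration, and \eqref{H} concludes the proof.
\end{proof}

\begin{pro}\label{ascent}
The permutation $v$ has no points $P=(k,l)\prec Q=(k',l')$ with
\[
i_0\le k<k'\le p\qquad\text{and}\qquad c\le l<l'\le j_0.
\]
\end{pro}

\begin{proof}
Suppose that $P$ and $Q$ exist. By Proposition \ref{shadow} we have $k'<p$ and $l>c$. By the same proposition, \eqref{corner} and Lemma \ref{top}, the set $\Y_z$ contains edges of both kinds. Let $(z,a,b)$ be the configuration of Lemma \ref{top}, and write $F=F(a,b)$. We have
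\begin{equation}\label{slack}
d_z=d_v \text{ on } \NW\setminus F,\qquad d_z>d_u \text{ on } F(i_0,j_0)\setminus F.
\end{equation}
By \eqref{second}, the points of $v$ to the north-west of $C$ are those of $z$, together with $Z=(a,b)$.

In each of the following cases we apply Lemma \ref{stretch} to disjoint rectangles contained in $F(i_0,j_0)\setminus F$. This is allowed by \eqref{slack}. We reach a configuration $(x,a',b')$ and a cell of $F(a',b')$ which lies neither in $F$ nor in these rectangles. At that cell $d_x=d_z=d_v$, which contradicts \eqref{H}.

Case 1: $P\prec Z$. Apply Lemma \ref{stretch}(1) to $P$, with the rectangle $[k,a)\times[c,l)$. We obtain a configuration $(x,k,b)$, and the required cell is $(k,l)$.

Case 2: $Z\prec Q$. Apply Lemma \ref{stretch}(2) to $Q$, with the rectangle $[k',p)\times[b,l')$. We obtain a configuration $(x,a,l')$, and the required cell is $(a,b)$.

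Case 3: neither $P\prec Z$ nor $Z\prec Q$. Then $P$ and $Q$ are both incomparable with $Z$. By Lemma \ref{top} neither lies to the south-east of $Z$. Hence $k<k'<a$ and $b<l<l'$. Put
\[
K_1=[k,a)\times[c,l),\qquad K_2=[a,p)\times[b,l),\qquad K_3=[k',p)\times[l,l').
\]
Lemma \ref{stretch}(1), applied to $P$ and $K_1$, gives a configuration $(x_1,k,b)$. By \eqref{second}, $(a,l)$ is a point of $x_1$. Lemma \ref{stretch}(2), applied to this point and $K_2$, gives a configuration $(x_2,k,l)$. By \eqref{second}, $Q$ is still a point of $x_2$. Lemma \ref{stretch}(2), applied to $Q$ and $K_3$, gives a configuration $(x_3,k,l')$. The required cell is $(k,l)$.
\end{proof}

\section{The hypercube formula}

Consider the action of $\mathbb A^1$ on $N$ given by
\begin{equation}\label{action}
t\cdot\langle M,\xi,\eta\rangle=\langle M,t\xi,t\eta\rangle.
\end{equation}
In general it changes the permutation $w(g)$, even for $t\ne0$.

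\begin{thm}\label{stable}
If $I=[u,z]$ is a hypercube decomposition, then $X_v$ is stable under \eqref{action}. The fixed locus in $X_v$ is $X_z$.
\end{thm}

\begin{proof}
Let $g\in X_v$ and $t\ne0$. By Lemma \ref{ranks}, the matrices $g$ and $t\cdot g$ have the same rank at every cell outside $\NW$. They also have the same rank at $(i,j)\in\NW$ if $(\eta\xi)[i,j]=0$. So $X_v$ is stable if $\xi$ or $\eta$ vanishes identically on it.

Otherwise, the ranks can differ only on $F(i_0,j_0)$. Since $\mathbb G_m\times X_v$ is irreducible, there is a permutation $w$ such that $w(t\cdot g)\le w$ everywhere on it, with equality on a dense open subset. We have $w\ge v$, and $d_w=d_v$ outside $F(i_0,j_0)$.

Suppose that $w\ne v$, and choose an edge $v\to y\le w$. Its rectangle $[k,k')\times[l,l')$ is contained in $F(i_0,j_0)$. The points $(k,l)$ and $(k',l')$ of $v$ then contradict Proposition \ref{ascent}. Hence $X_v$ is stable under all $t\ne0$. Being closed, it is also stable under $t=0$.

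The fixed points are those with $\xi=\eta=0$. By Lemma \ref{ranks} and \eqref{corner}, these are exactly the $g\in X_v$ with $w(g)\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume \eqref{tight}. Let $\ell=\ell(u,v)$. Let $\iota:X_z\to X_v$ be the inclusion and $\pi:X_v\to X_z$ the action of $0$ in \eqref{action}. The complex $\F$ depends only on the variety $X_v$. It is therefore equivariant for both \eqref{torus} and \eqref{action}.

The fibre $V=\pi^{-1}(\dot u)$ consists of the matrices $\langle\dot u,\xi,\eta\rangle$ which lie in $X_v$. Let $Y$ be the set of edges indexing the nonzero entries of $\xi$ and $\eta$. By Lemma \ref{cube} and Proposition \ref{char}, such a matrix lies in $X_v$ if and only if $Y\subseteq\Y_u$. Its permutation is then $\theta_u(Y)$. By the trace formula and Theorem \ref{geo}, the trace of Frobenius on $R\Gamma_c(V,\F)$ is
\[
H(q)=\sum_{Y\subseteq\Y_u}(q-1)^{|Y|}P_{\theta_u(Y),v}(q).
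\]
Likewise, the trace on $R\Gamma_c(X_z,\iota^*\F)$ is the left-hand side of \eqref{formula}.

The dual of the latter complex is
\[
R\Gamma(X_z,\iota^!\mathbb D\F)\cong(\iota^!\mathbb D\F)_{\dot u}\cong(\pi_!\mathbb D\F)_{\dot u}\cong R\Gamma_c(V,\F)(\ell)[2\ell].
\]
The first isomorphism is Theorem \ref{contr} for an action \eqref{torus} contracting $X_z$ to $\dot u$. The second is Theorem \ref{contr} for the action \eqref{action}. The third is base change.

On this dual complex, the $r$-th power of Frobenius has trace $q^{-r\ell}H(q^r)$, for all $r\ge1$. Duality inverts the eigenvalues. So the trace of Frobenius on $R\Gamma_c(X_z,\iota^*\F)$ is $q^\ell H(q^{-1})$, which is the right-hand side of \eqref{formula}. As this holds for every prime power $q$, the polynomial identity follows.
\end{proof}

The same action shows that the coincidence in Example \ref{small} persists in every interval of our class.

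\begin{cor}\label{equal}
Assume \eqref{tight}, and let $I$ be a hypercube decomposition. Let $(x,a,b)$ be a configuration, and let $(k,l)$ be a point of $x$ with $a<k<p$ and $c<l<b$. The entries of $x$ in the positions $a,k,p,x^{-1}(b)$ form the pattern $1324$. Let $w$ and $w'$ be obtained by rearranging them into the patterns $3412$ and $4312$. Then $P_{w,v}=P_{w',v}$.
\end{cor}

\begin{proof}
Condition \eqref{tight} and the conditions of Proposition \ref{char} pass to $[x,v]$, so we may assume $x=u$. Let $g_t\in N$ agree with $\dot u$ outside the rows and columns of the four points, where it is
\[
\begin{pmatrix}1&0&0&0\\ t&0&1&0\\ 1&1&0&0\\ 1-t^2&1&-t&1\end{pmatrix}.
\]
Then $g_t=t\cdot g_1$. We have $w(g_1)=w$, and $w(g_t)=w'$ for $t\ne0,\pm1$. Moreover $w'=u^Y\le v$, where $Y$ consists of the two edges of the configuration. So this $\mathbb G_m$-orbit lies in $X_v$, and the equivariant complex $\F$ has isomorphic stalks along it.
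\end{proof}

\begin{exa}
Let $u=214365$, $v=624153$ and $p=4$. Condition \eqref{tight} holds, the set $I$ has maximum $z=621354$, and a direct check gives \eqref{H}. The variety $X_v$ is the product of two three-dimensional quadric cones, so $P_{u,v}=(1+q)^2$. Both $X_z$ and the fibre $V$ are affine spaces of dimension $4$, and both sides of \eqref{formula} equal $(q+q^2)^2$.

The two edges of the configuration $(u,1,6)$ are covering relations. They span a diamond with top $614235$, and $\ell(u,614235)=4$. The numerical criterion of \cite{BG2} would require this length to be $2$, so it fails here.
\end{exa}

\end{document}
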